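# Ask for everything, or keep asking for one thing: a short proof of the Chan–Ho–Yamamoto theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Ho and Yamamoto proved that the storage–download tradeoff in private information retrieval depends on the number of records. With three servers, the cost pair (1/2, 1/2) is achievable for two records, but cannot be approached as the number of records grows. We prove this by comparing two experiments that no server can tell apart. In one, the user requests every record once. In the other, the user keeps requesting the same record. The theorem then reduces to 1/3 + 1/4 > 1/2. We also give short proofs of their three theorems on linear schemes, and show that with three servers and storage cost 1/2, the optimal limiting download cost is exactly 1.

## 1. The theorem and earlier proofs

### Model

We use the model of [1]. The database consists of $N$ independent records $D_1,\dots,D_N$, each uniform on a finite set $\mathcal D$. Logarithms are to base $|\mathcal D|$, so $H(D_m)=1$. There are $K$ servers. Server $j$ stores $X_j\in\mathcal X_j$, an arbitrary function of the database.

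To request $D_m$, the user draws a tuple of queries $(q_1,\dots,q_K)$ from a discrete distribution $P_m$, independently of the database. Server $j$ returns $A_j(q_j)\in\mathcal A_j$, a function of $X_j$ and $q_j$. A *scheme* must satisfy two conditions.

- **Correctness.** For each tuple in the support of $P_m$, the $K$ answers determine $D_m$.
- **Privacy.** For each $j$, the distribution of $q_j$ under $P_m$ does not depend on $m$.

The storage and retrieval costs are
$$\alpha=\frac1N\max_j\log|\mathcal X_j|,\qquad \beta=\max_j\log|\mathcal A_j|.$$
A pair $(\alpha^*,\beta^*)$ is *$N$-achievable* if some scheme with $N$ records has $\alpha\le\alpha^*$ and $\beta\le\beta^*$. It is *strongly achievable* if some sequence of schemes has $N\to\infty$, $\limsup\alpha\le\alpha^*$ and $\limsup\beta\le\beta^*$.

The main theorem of [1], and its only theorem about unrestricted schemes, is the following.

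**Theorem 1** (Chan–Ho–Yamamoto). *For $K=3$, the pair $(1/2,1/2)$ is 2-achievable but not strongly achievable.*

### Earlier proofs

The original proof [1, Appendix A] first selects a record that is almost independent of each server's answer. It then applies a 27-term entropy identity, obtained with an automated prover, to show that the answers almost determine one another given that record. Finally it carries the error terms through to a bound on storage.

The simplest other route I know uses work of Tian [2]. His Theorem 2 excludes the exact pair $(1/2,1/2)$ for $N\ge3$. Its coefficient of $\beta$ is exponential in $N$, so it does not by itself exclude strong achievability. However, his Lemma 2 is a recursion over the records for two coupled sequences of conditional entropies, proved by repeated use of submodularity. Summing it gives $\alpha+2\beta\ge2-O(1/N)$ for bounded $\beta$, which suffices. Guo, Zhou and Tian [3] develop this approach into a linear program for symmetrized schemes.

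The standard capacity theorems do not imply Theorem 1. The Sun–Jafar bound [4] gives only $\beta\ge(1-3^{-N})/2$. The Banawan–Ulukus bound [5] assumes that each record is separately encoded with a maximum distance separable (MDS) code.

### What is new

Section 2 proves Theorem 1 at full strength. The new idea is to repeat the scheme and apply privacy once, to an entire list of queries. This replaces both the entropy identity of [1] and the recursion of [2]. The proof uses only the chain rule and elementary monotonicity properties of entropy. Its intermediate inequality is numerically weaker than the one obtained from Tian's recursion, but it gives the same theorem.

The remaining sections are not needed for that proof. Section 3 reproves the other three theorems of [1]. Section 4 sharpens Theorem 1 to the optimal constant, a result that is new to my knowledge.

## 2. Proof of Theorem 1

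### Two records

This is the example of [1], in vector notation. For records $x,y\in\mathbb F_2^2$, the servers store $x$, $y$ and $x+y$. A query is a vector, and the answer is its inner product with the stored vector. Choose a uniformly random ordered basis $(u,v)$ of $\mathbb F_2^2$. Send $(u,v,v)$ to request $x$, or $(v,u,v)$ to request $y$.

The user learns the inner products of the desired record with $u$ and $v$, and hence the record. Each query is uniform on the nonzero vectors. Both costs are $1/2$.

### Many records

We show that every three-server scheme satisfies
$$\frac13+\frac{1-\alpha}{2}\;\le\;3\beta-1+\frac1N.\tag{1}$$
If $(1/2,1/2)$ were strongly achievable, (1) would give $\frac13+\frac14\le\frac12$, which is false.

Run the scheme $N$ times on the same database, drawing the queries independently in each run. Consider two experiments.

- **ALL:** request $D_1,D_2,\dots,D_N$.
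- **SAME:** request $D_1,D_1,\dots,D_1$.

Let $Y_j$ be the list of the $N$ answers of server $j$. Every entropy below is computed with the queries fixed, and then averaged over the queries.

Before averaging, $H(Y_j)$ and $H(Y_j\mid X_i)$ depend only on the list of queries sent to server $j$. By privacy, that list has the same distribution in both experiments. So, after averaging, **$H(Y_j)$ and $H(Y_j\mid X_i)$ have the same values in ALL and in SAME.**

**In ALL,** the lists $Y_1,Y_2,Y_3$ determine the database, so their entropies sum to at least $N$. Number the servers so that
$$H(Y_1)\ge \frac N3.\tag{2}$$
Since $X_1$ determines $Y_1$, the triple $X_1,Y_2,Y_3$ also determines the database. Thus $\alpha N+H(Y_2\mid X_1)+H(Y_3\mid X_1)\ge N$. Number the other two servers so that
$$H(Y_2\mid X_1)\ge\frac{(1-\alpha)N}{2}.\tag{3}$$

**In SAME,** the three answers of each run have joint entropy at most $3\beta$, and they determine $D_1$. So their entropy given $D_1$ is at most $3\beta-1$. Counting $D_1$ only once, we get $H(Y_1,Y_2,Y_3)\le1+N(3\beta-1)$. Since $X_1$ determines $Y_1$,
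$$H(Y_1)+H(Y_2\mid X_1)\;\le\;H(Y_1,Y_2)\;\le\;1+N(3\beta-1).\tag{4}$$

Substituting (2) and (3) into (4) and dividing by $N$ gives (1). ∎

The step of conditioning on a server's storage in place of its answer also appears in [1] and [2].

## 3. The theorems on linear schemes

We restate the linear model of [1] in matrix form. Let $C\subseteq\mathbb F^K$ be a linear code of dimension $k$ over a finite field, with $1\le k<K$. (In [1], $k=K-S$.) Each record is an $L\times K$ matrix with rows in $C$. Stack the records into an $NL\times K$ matrix $X$. Server $j$ stores column $X_j$. Let $E_m$ be the $NL\times L$ selection matrix with $E_m^{\top}X=D_m$.

Retrieval is specified by matrices $V_j\in\mathbb F^{T\times R}$ and $V_j^*\in\mathbb F^{L\times R}$. The user draws a uniform $U\in\mathbb F^{NL\times T}$ and sends
$$Q_j=UV_j+E_mV_j^*$$
to server $j$, which returns $Q_j^\top X_j$. The costs are $\alpha=1/k$ and $\beta=R/(kL)$.

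For matrices $W$ and $W^*$ with $T$ and $L$ rows respectively, all rows in $C$, define
$$\Lambda(W,W^*)=\big(V_j^\top W_j+V_j^{*\top}W_j^*\big)_{j=1}^K,$$
where $W_j$ and $W_j^*$ are the $j$th columns. The answers are $\Lambda(U^\top X,D_m)$. For a set $J$ of servers, let $V_J$, $V_J^*$ and $Q_J$ be the corresponding matrices placed side by side. The two conditions of [1] read as follows.

- **Retrievability condition:** $\Lambda$ is injective.
- **Privacy condition for $J$:** $\ker V_J\subseteq\ker V_J^*$. Equivalently, $V_J^*=BV_J$ for some matrix $B$.

**Theorem 2** ([1]). *The retrievability condition implies correctness. The privacy condition for $J$ implies that the distribution of $Q_J$ does not depend on $m$.*

*Proof.* Inverting $\Lambda$ recovers $D_m$. Also $Q_J=(U+E_mB)V_J$, and $U+E_mB$ is uniform for every $m$. ∎

**Theorem 3** ([1]). *If the retrievability condition holds and the privacy condition holds for each single server, then*
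$$\beta\ge\frac1{K-k}=\frac{\alpha}{K\alpha-1}.$$

*Proof.* By the privacy condition, the $j$th component of $\Lambda$ lies in the image of $V_j^\top$. This image has dimension at most $\min(T,R)$. Injectivity gives
$$k(T+L)\le K\min(T,R)\le kT+(K-k)R.$$
Hence $kL\le(K-k)R$. ∎

**Theorem 4** ([1]). *For all $1\le k<K$, equality in Theorem 3 is attained with an MDS code.*

*Proof.* Let $C$ be any $[K,k]$ MDS code, for example a Reed–Solomon code. A codeword with $k$ zero entries is then zero. Take $R=T=k$ and $L=K-k$, so that $\beta=1/(K-k)$. Let every $V_j$ be the identity matrix, which gives the privacy condition for single servers. Let entry $(\ell,r)$ of $V_j^*$ be 1 if $\ell+r=j$, and 0 otherwise.

Suppose $\Lambda(W,W^*)=0$. Row $r$ of $W$ vanishes at the $k$ positions outside $\{r+1,\dots,r+L\}$, so $W=0$. Then row $\ell$ of $W^*$ vanishes at positions $\ell+1,\dots,\ell+k$, so $W^*=0$. ∎

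The proof of Theorem 4 in [1] uses a diagonal pattern followed by the Schwartz–Zippel lemma over a large field. An explicit scheme for every MDS code, based on adding unit vectors to a common random query, is due to Tajeddine, Gnilke and El Rouayheb [6]. The construction above is a compact version of their idea.

## 4. The sharp constant

Return to the unrestricted model of Section 1. The next theorem says that servers with nearly independent contents together reveal almost nothing about the requested record. The other servers must therefore send almost a whole record.

**Theorem 5.** *Let $J$ be a set of $k$ servers, and put $\Delta=\sum_{j\in J}H(X_j)-H(X_J)$. Every scheme satisfies*
$$(K-k)\beta\;\ge\;1-2k\sqrt{\beta(1+\Delta)/N}.$$

*Proof.* We use the standard entropy-increment method (see, for example, [9]). For $j\in J$, write $X_{-j}=X_{J\setminus\{j\}}$, so that $I(X_j;X_{-j})\le\Delta$. For any function $Z_j$ of $X_j$,
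$$\varphi_j(Z_j):=\frac1N\sum_m I(Z_j;D_m,X_{-j})\le1+\Delta.$$

Fix $\varepsilon>0$. Start with $Z_j$ empty. As long as some answer $A_j(q)$, for a fixed query $q$, would increase $\varphi_j$ by more than $\varepsilon$, append it to $Z_j$. This stops after at most $(1+\Delta)/\varepsilon$ steps. By the chain rule, we then have
$$\frac1N\sum_m I\big(A_j(q);D_m,X_{-j}\mid Z_j\big)\le\varepsilon\quad\text{for every }q.\tag{5}$$
The tuple $Z=(Z_j)_{j\in J}$ satisfies $H(Z)\le k\beta(1+\Delta)/\varepsilon$.

Fix $m$ and a query tuple in the support of $P_m$, and write $A_j=A_j(q_j)$. Then
$$1-(K-k)\beta\;\le\;I(D_m;A_J)\;\le\;I(D_m;Z)+\sum_{j\in J}I(A_j;D_m,X_{-j}\mid Z_j).\tag{6}$$
The first inequality follows from correctness. For the second, expand $I(D_m;Z,A_J)$ by the chain rule. The term for $A_j$ is $I(A_j;D_m\mid Z_j,F)$, where $F$ consists of the other $Z_i$ and the earlier answers from $J$. Since $F$ is a function of $X_{-j}$, this term is at most $I(A_j;D_m,X_{-j}\mid Z_j)$.

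Average (6) over a uniform $m$ and a tuple drawn from $P_m$. The records are independent, so $I(D_m;Z)$ averages to at most $H(Z)/N$. By privacy, $q_j$ is independent of $m$, so (5) bounds the average of each summand by $\varepsilon$. Thus
$$1-(K-k)\beta\le\frac{k\beta(1+\Delta)}{\varepsilon N}+k\varepsilon.$$
Take $\varepsilon=\sqrt{\beta(1+\Delta)/N}$. ∎

**Corollary 6.** *For $K\ge2$, the pair $(1/(K-1),\beta^*)$ is strongly achievable if and only if $\beta^*\ge1$. In particular, with three servers and storage cost $1/2$, the optimal limiting retrieval cost is 1.*

*Proof.* Theorem 4 with $k=K-1$ gives achievability.

For the converse, let $J=\{1,\dots,K-1\}$, and fix a query $q$ that server $K$ receives with positive probability. By privacy, $q$ occurs in a tuple in the support of every $P_m$. Hence $X_J$ and $A_K(q)$ determine the database, and $H(X_J)\ge N-\beta$. (This is the cut-set bound of [2].) It follows that
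$$0\le\Delta\le\big((K-1)\alpha-1\big)N+\beta.$$
Along a sequence witnessing strong achievability, $\beta$ is bounded and $\Delta/N\to0$. Theorem 5 gives $\beta^*\ge1$. ∎

Theorem 5 also extends Theorem 3, asymptotically, to arbitrary MDS storage. Suppose that $\alpha=1/k$ with $k<K$, and that any $k$ servers determine the database. Their contents are then independent, so $\Delta=0$. Applying Theorem 5 when $\beta\le1$ (the case $\beta>1$ is trivial) gives
$$\beta\ge\frac{1-2k/\sqrt N}{K-k}.$$
This holds even if the code is nonlinear and mixes different records. Joint MDS coding is known to beat separate MDS coding for certain parameters [7, 8]. The bound shows that, for fixed $K$ and $k$, any such gain in $\beta$ vanishes as $N\to\infty$.
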